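\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
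\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sesh}{\mathbb{S}}
\newcommand{\BlX}{\widetilde{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator*{\lcl}{lc.lim}
\DeclareMathOperator*{\ucl}{uc.lim}

\title{Seshadri Regions and Asymptotic Multigraded Regularity
via Serre Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruce, Cranton Heller, Sayrafi, and Seceleanu proved that the rescaled
regularity regions of the powers of an ideal sheaf on a smooth projective
toric variety converge to its Seshadri region. We give a short proof, valid in
every characteristic, in which one application of Serre vanishing replaces
both Fujita vanishing and the transfer of cohomology to the blowup.
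\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Commutative algebra and algebraic geometry offer different explanations for
the linear growth of the Castelnuovo--Mumford regularity of powers. For a
homogeneous ideal the explanation is finiteness: all of the powers fit into one
finitely generated Rees algebra \cite{CHT99,Kod00}. For an ideal sheaf the
growth rate can be irrational, and the explanation given by Cutkosky, Ein, and
Lazarsfeld is positivity: Fujita's vanishing theorem applies on the blowup
\cite{CEL01}. This note shows that finiteness is enough for ideal sheaves too,
including in the multigraded setting, if one works with one rational slope at a
time.

Let $X$ be a smooth projective toric variety, $\cI\subseteq\cO_X$ an ideal
sheaf, and $\pi\colon\BlX\to X$ its blowup, with exceptional divisor $E$.
Bruce, Cranton Heller, Sayrafi, and Seceleanu \cite{BCHSS25} introduced the
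\emph{Seshadri region}
\[
  \sesh(\cI)=\overline{\left\{L\in N^1_\RR(X)\;\middle|\;
  \pi^*L-E\text{ is ample}\right\}}
\]
and compared it with the multigraded regularity $\reg(-)\subseteq\Pic(X)$ of
Maclagan and Smith \cite{MS04}. With $\reg_\RR(-)=\reg(-)+\Nef_\RR(X)$, their
main theorem and its corollary read as follows.

\begin{theoremalpha}[\cite{BCHSS25}]\label{thm:ideals}
For every ideal sheaf $\cI$ on a smooth projective toric variety $X$,
\[
  \lim_{p\to\infty}\frac{\reg_\RR(\cI^p)}{p}=\sesh(\cI)
\]
as a Painlev\'e--Kuratowski limit.
\end{theoremalpha}

\begin{corollaryalpha}[\cite{BCHSS25}]\label{cor:convex}
This limit is convex. It is a rational polyhedron if $\BlX$ is a Mori dream
space.
\end{corollaryalpha}

The substance of Theorem~\ref{thm:ideals} is that points of $\sesh(\cI)$ can be
approximated by rescaled points of $\reg(\cI^p)$. Following \cite{CEL01}, the
proof in \cite[\S6]{BCHSS25} identifies the cohomology of twists of $\cI^p$
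with that of line bundles on $\BlX$, splits these line bundles into nef pieces,
and applies Fujita vanishing on the possibly singular variety $\BlX$. Fujita's
theorem is itself proved using Frobenius, or using resolution of singularities
and Kodaira-type vanishing.

Our proof needs none of these steps, and no higher cohomology of $\BlX$ appears
in it. It consists of two observations.
\begin{enumerate}
\item[(i)] If $\pi^*D-\ell E$ is base point free, then its sections, regarded
as rational functions on $X$, multiply $\cI^p$ onto $\cI^{p+\ell}(D)$ for
$p\gg0$. This is a short computation in the charts of the blowup.
\item[(ii)] Therefore all the sheaves whose cohomology must vanish are summands
of one coherent sheaf on $X\times\mathbb{A}^N$. Serre vanishing for this sheaf
handles every power of $\cI$ and every nef twist at once.
\end{enumerate}
Apart from Serre vanishing and the basic properties of cohomology, blowups,
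and nef and ample divisors, the only input to the whole proof is Mumford's
classical theorem that a $0$-regular sheaf is globally generated.

Both observations have precedents. The computation in (i) is the one that
describes the Ratliff--Rush closure of an ideal in terms of its blowup
\cite{RR78,HJLS93}. Observation (ii) is a sheaf version of the Rees algebra
method of \cite{CHT99,Kod00}, combined with the classical device of treating
several linear systems through one multigraded module \cite{Ogu73}. The closest
uses of this method known to us are those of Eisenbud--Harris \cite{EH10},
Chardin \cite{Cha13}, and Niu \cite{Niu13}, who relate the regularity of powers
to the morphism defined by generators of a single degree, and that of Bruce,
Cranton Heller, and Sayrafi \cite[Theorem~4.1]{BCHS22}, who obtain inner bounds
on toric varieties. In those arguments the slope comes from the degrees of
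generators of the ideal. The role of (i) is to make the method available for a
dense set of slopes in $\sesh(\cI)$. For the easier inclusion in
Theorem~\ref{thm:ideals} we keep the global generation argument of
\cite{CEL01,BCHSS25}, with Mumford's theorem in place of its multigraded
version.

The same proof gives the companion theorem for vector bundles.

\begin{theoremalpha}[\cite{BCHSS25}]\label{thm:bundles}
Let $\cE$ be a vector bundle on a smooth projective toric variety $X$, let
$\pi\colon\PP(\cE)\to X$ be the projection, and let $F$ be the class of
$\cO_{\PP(\cE)}(1)$. Then
\[
  \lim_{p\to\infty}\frac{\reg_\RR(\Sym^p\cE)}{p}
  =\overline{\left\{L\in N^1_\RR(X)\;\middle|\;
  \pi^*L+F\text{ is ample}\right\}}.
\]
\end{theoremalpha}

\subsection*{Outline}
\S\ref{sec:background} fixes notation, and \S\ref{sec:seshadri} records what we
need about $\sesh(\cI)$. The two inclusions in Theorem~\ref{thm:ideals} are
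proved in \S\ref{sec:upper} and \S\ref{sec:lower}; the new argument is in
\S\ref{sub:serre}. \S\ref{sec:bundles} treats vector bundles, and
\S\ref{sec:example} gives an example.

\section{Background \& Notation}\label{sec:background}

The ground field $\KK$ is algebraically closed, of any characteristic, and
$\NN$ contains $0$.

\begin{convention}\label{conv}
Throughout, $X$ is a smooth projective toric variety of dimension $n$ with
function field $K$, and $A$ is a very ample divisor on $X$. We write
$\pi\colon\BlX=\Proj\bigoplus_p\cI^p\to X$ for the blowup of a coherent ideal
sheaf $\cI$, and define $E$ by $\cI\cO_{\BlX}=\cO_{\BlX}(-E)$. We assume
$\cI\neq0$, since otherwise $\BlX$ is empty and both sides of
Theorem~\ref{thm:ideals} are all of $N^1_\RR(X)$.
\end{convention}

\subsection{Algebraic Conventions}
A \emph{fractional ideal} is a coherent $\cO_X$-submodule of the constant sheaf
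$K$. For a divisor $D$ we identify $\cI^p(D)$ with the fractional ideal
$\cI^p\cO_X(D)$, the product being taken in $K$. The variety $\BlX$ also has
function field $K$, so a fractional ideal $\cJ$ generates a subsheaf
$\cJ\cO_{\BlX}$ of $K$ on $\BlX$. In particular,
\begin{equation}\label{eq:extension}
  \cI^p(D)\,\cO_{\BlX}=\cO_{\BlX}(\pi^*D-pE).
\end{equation}

\subsection{Toric Varieties}
The toric hypothesis enters only through three standard facts:
$\Pic(X)=N^1(X)\cong\ZZ^r$; the monoid $\Nef(X)$ of nef classes is finitely
generated; and nef divisors are base point free. See \cite[\S6.3]{CLS11}, or
\cite{Mus02} for a characteristic-free treatment. Let $\bC=(C_1,\dots,C_t)$ be
divisors whose classes minimally generate $\Nef(X)$, and put
$s\cdot\bC=\sum s_jC_j$ and $|s|=\sum s_j$ for $s\in\NN^t$.

\begin{definition}[{\cite[Definition~6.2]{MS04}}]\label{def:reg}
For a coherent sheaf $\cF$ on $X$, the set $\reg(\cF)$ consists of the classes
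$D\in\Pic(X)$ such that
\[
  H^i\bigl(X,\cF(D-s\cdot\bC+N)\bigr)=0
\]
whenever $i>0$, $s\in\NN^t$ has $|s|=i$, and $N\in\Nef(X)$. We set
$\reg_\RR(\cF)=\reg(\cF)+\Nef_\RR(X)$, where
$\Nef_\RR(X)\subseteq N^1_\RR(X)\cong\RR^r$ is the real nef cone.
\end{definition}

\subsection{Convergence of Regions}
The \emph{lower} and \emph{upper closed limits} of a sequence of sets
$Z_p\subseteq\RR^r$ are
\[
  \lcl_{p\to\infty}Z_p=\Bigl\{x\;\Big|\;\lim_{p\to\infty}d(x,Z_p)=0\Bigr\},
  \qquad
  \ucl_{p\to\infty}Z_p=\Bigl\{x\;\Big|\;\liminf_{p\to\infty}d(x,Z_p)=0\Bigr\},
\]
where $d$ is Euclidean distance. The first is contained in the second, and it
is closed by the triangle inequality. When the two agree, their common value is
the \emph{Painlev\'e--Kuratowski limit} of the sequence.

\section{Seshadri Regions \& Their Rational Points}\label{sec:seshadri}

We use Kleiman's theorem that on a projective variety the ample cone is the
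interior of the nef cone \cite{Kle66}, \cite[Theorem~1.4.23]{Laz04}. The next
lemma is essentially contained in \cite[\S3]{BCHSS25}, where the nef condition
serves as the definition of $\sesh(\cI)$. We include its proof.

\begin{lemma}\label{lem:dense}
We have $\sesh(\cI)=\{L\in N^1_\RR(X)\mid\pi^*L-E\text{ is nef}\}$. The
rational classes $L$ with $\pi^*L-E$ ample are dense in this set.
\end{lemma}

\begin{proof}
Let $\Omega$ and $\Omega'$ be the preimages of the ample and nef cones of
$\BlX$ under the affine map $L\mapsto\pi^*L-E$. Then $\Omega$ is open,
$\Omega'$ is closed, and $\Omega\subseteq\Omega'$.

Choose $a$ such that $\cI(aA)$ is globally generated. Its sections embed $\BlX$
in some $X\times\PP^b$, with the hyperplane class of $\PP^b$ restricting to
$a\pi^*A-E$. Hence $H=(a+1)A$ lies in $\Omega$. If $L\in\Omega'$, then
$(1-\epsilon)L+\epsilon H\in\Omega$ for $0<\epsilon\le1$ by Kleiman's theorem.
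Thus $\Omega'=\overline{\Omega}=\sesh(\cI)$. Finally, rational points are dense
in the open set $\Omega$.
\end{proof}

\section{Upper Closed Limit \& Mumford's Theorem}\label{sec:upper}

A translation that does not depend on $p$ disappears after dividing by $p$ and
passing to the limit. For this reason the singly graded theory is enough for
the first inclusion.

\begin{theorem}[{Mumford \cite[Lecture~14]{Mum66}}]\label{thm:mumford}
If $\cF$ is a coherent sheaf on $X$ with $H^i(X,\cF(-iA))=0$ for all $i>0$,
then $\cF$ is globally generated.
\end{theorem}

\begin{proposition}\label{prop:upper}
We have
$\displaystyle\ucl_{p\to\infty}\tfrac1p\reg_\RR(\cI^p)\subseteq\sesh(\cI)$.
\end{proposition}

\begin{proof}
Let $D\in\reg(\cI^p)$. By Definition~\ref{def:reg}, twists of $\cI^p(D)$ by nef
divisors have no higher cohomology. So $H^i(X,\cI^p(D+(n-i)A))=0$ for
$0<i\le n$, and the same holds for $i>n=\dim X$. By Theorem~\ref{thm:mumford}
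the sheaf $\cI^p(D+nA)$ is globally generated. By \eqref{eq:extension} the
divisor $\pi^*(D+nA)-pE$ is then base point free, hence nef, and it stays nef
after adding $\pi^*N$ for any $N\in\Nef_\RR(X)$. Dividing by $p$ and using
Lemma~\ref{lem:dense} gives
\[
  \tfrac1p\reg_\RR(\cI^p)+\tfrac np A\subseteq\sesh(\cI).
\]
The claim follows because $\frac npA\to0$ and $\sesh(\cI)$ is closed.
\end{proof}

\section{Lower Closed Limit \& Serre Vanishing}\label{sec:lower}

The second inclusion comes from the following linear bound.

\begin{theorem}\label{thm:linear}
Let $D$ be a divisor on $X$ and $\ell\ge1$ an integer such that
$\pi^*D-\ell E$ is base point free. Then there is a divisor $B$ such that
\[
  \lfloor p/\ell\rfloor D+B\in\reg(\cI^p)\qquad\text{for all }p\gg0.
\]
\end{theorem}

\subsection{Finite Generation \& Serre Vanishing}\label{sub:serre}

We need Serre's theorem in its usual generality, over a Noetherian ring, and
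one lemma in the spirit of \cite{RR78,HJLS93}.

\begin{theorem}[{Serre \cite[Theorem~III.5.2]{Har77}}]\label{thm:serre}
Let $Y$ be a projective scheme over a Noetherian ring $P$, with $\cO_Y(1)$ very
ample over $P$. If $\cF$ is coherent on $Y$, then $H^i(Y,\cF(m))=0$ for all
$i>0$ once $m$ is sufficiently large.
\end{theorem}

\begin{lemma}\label{lem:charts}
If fractional ideals $\cJ$ and $\cJ'$ satisfy $\cJ\cO_{\BlX}=\cJ'\cO_{\BlX}$,
then $\cJ\cI^p=\cJ'\cI^p$ for all $p\gg0$.
\end{lemma}

\begin{proof}
Since $X$ has a finite affine cover, we may work over an affine open set
$\Spec R$, where the sheaves correspond to finitely generated $R$-modules
$I,J,J'\subseteq K$. Let $f_1,\dots,f_c$ be nonzero generators of $I$. The
coordinate ring of the $j$th chart of the blowup is the increasing union
$R[I/f_j]=\bigcup_k f_j^{-k}I^k$, and by hypothesis $J\subseteq J'R[I/f_j]$.
As $J$ is finitely generated, there is a $k\geq1$ with $f_j^kJ\subseteq J'I^k$
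for all $j$. When $p\ge ck$, every monomial of degree $p$ in $f_1,\dots,f_c$
has a factor $f_j^k$, so
\[
  JI^p=\sum_j f_j^kJI^{p-k}\subseteq J'I^p.
\]
The opposite inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Consider the finite-dimensional subspaces of $K$
\[
  V_0=H^0\bigl(\BlX,\cO_{\BlX}(\pi^*D-\ell E)\bigr),\qquad
  V_j=H^0\bigl(X,\cO_X(C_j)\bigr)\quad(1\le j\le t).
\]
These linear systems are base point free. Thus $V_j\cO_X=\cO_X(C_j)$ for
$j\ge1$, and $V_0\cO_{\BlX}=\cI^\ell(D)\cO_{\BlX}$ by \eqref{eq:extension}.
Lemma~\ref{lem:charts}, applied to $V_0\cO_X$ and $\cI^\ell(D)$, gives a $p_0$
such that
\begin{equation}\label{eq:reduction}
  V_0\,\cI^p=\cI^{p+\ell}(D)\qquad\text{for all }p\ge p_0.
\end{equation}
Now define
\[
  \cM=\bigoplus_{p\ge p_0,\ s\in\NN^t}\cM_{p,s},
  \qquad\text{where}\quad
  \cM_{p,s}=\cI^p\bigl(\lfloor p/\ell\rfloor D+s\cdot\bC\bigr).
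\]
With $e_1,\dots,e_t$ the standard basis of $\ZZ^t$, we have
\[
  V_0\,\cM_{p,s}=\cM_{p+\ell,s}
  \qquad\text{and}\qquad
  V_j\,\cM_{p,s}=\cM_{p,s+e_j}\quad(1\le j\le t).
\]
These operations commute, being multiplications in $K$. So the polynomial ring
$P=\Sym_\KK(V_0\oplus\dots\oplus V_t)$ acts on $\cM$, and as an
$\cO_X\otimes_\KK P$-module $\cM$ is generated by the $\ell$ coherent summands
$\cM_{p,0}$ with $p_0\le p<p_0+\ell$.

In other words, $\cM$ is the direct image of a coherent sheaf under the affine
projection $X\times\Spec P\to X$. Direct image under this projection preserves
cohomology, since an affine cover of $X$ and its preimage give the same
\v{C}ech complex. Theorem~\ref{thm:serre}, with $\cO(1)$ the pullback of
$\cO_X(A)$, therefore gives an integer $m$ such that $\cM(mA)$ has no higher
cohomology. The same is then true of each of its direct summands. Every nef
class has the form $s\cdot\bC$, so
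\begin{equation}\label{eq:vanishing}
  H^i\bigl(X,\cI^p(\lfloor p/\ell\rfloor D+mA+N)\bigr)=0
  \qquad\text{for all } i>0,\ p\ge p_0,\ N\in\Nef(X).
\end{equation}

Take $B=mA+n\sum_jC_j$; the extra shift is the one used in
\cite[\S6]{BCHSS25}. If $|s|=i\le n$, then $n\sum_jC_j-s\cdot\bC$ is nef, so
\eqref{eq:vanishing} includes the vanishing of $H^i$ required by
Definition~\ref{def:reg}. For $i>n$ the vanishing is automatic.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Let $L$ be a rational class with $\pi^*L-E$ ample. For sufficiently divisible
$\ell\ge1$, the class $\ell L$ is represented by a divisor $D$ and
$\pi^*D-\ell E$ is base point free. By Theorem~\ref{thm:linear}, the set
$\frac1p\reg_\RR(\cI^p)$ contains the point
$\frac1p(\lfloor p/\ell\rfloor\ell L+B)$ for $p\gg0$. These points converge to
$L$, so $L$ lies in the lower closed limit. That limit is closed, and such $L$
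are dense in $\sesh(\cI)$ by Lemma~\ref{lem:dense}. Together with
Proposition~\ref{prop:upper} this gives
\[
  \sesh(\cI)\subseteq\lcl_{p\to\infty}\tfrac1p\reg_\RR(\cI^p)
  \subseteq\ucl_{p\to\infty}\tfrac1p\reg_\RR(\cI^p)\subseteq\sesh(\cI).
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
By Lemma~\ref{lem:dense}, the limit is the preimage of the nef cone of $\BlX$
under a rational affine map. This cone is convex, and for a Mori dream space it
is rational polyhedral by definition \cite{HK00}.
\end{proof}

\section{The parallel argument for vector bundles}\label{sec:bundles}

For $\PP(\cE)=\Proj\Sym\cE$ even Lemma~\ref{lem:charts} is unnecessary, because
the sections in $V_0$ already belong to a twist of the symmetric algebra.

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
As in Convention~\ref{conv}, we may assume $\cE\neq0$. Replace $\cI^p$, $\BlX$,
and $-E$ by $\Sym^p\cE$, $\PP(\cE)$, and $F$. The proofs of
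Lemma~\ref{lem:dense} and Proposition~\ref{prop:upper} are unchanged, with the
surjection $\pi^*\Sym^p\cE\to\cO_{\PP(\cE)}(p)$ in place of
\eqref{eq:extension}.

Suppose that $\pi^*D+\ell F$ is base point free. Since
$\pi_*\cO_{\PP(\cE)}(\ell)=\Sym^\ell\cE$, its space of sections is
$V_0=H^0(X,(\Sym^\ell\cE)(D))$. Over an affine open set $\Spec R$ trivializing
$\cE$ and $\cO_X(D)$, the elements of $V_0$ are forms of degree $\ell$ in a
polynomial ring over $R$, and they have no common zero on its $\Proj$. The
ideal they generate thus contains a power of each variable, and hence all forms
of large degree. Finitely many such open sets cover $X$, so
\[
  V_0\cdot\Sym^p\cE=(\Sym^{p+\ell}\cE)(D)\qquad\text{for all }p\gg0.
\]
This is the analogue of \eqref{eq:reduction}. From there on the proofs of
Theorems~\ref{thm:linear} and~\ref{thm:ideals} apply as written, with products
taken in the symmetric algebra of the generic fiber of $\cE$ instead of in $K$.
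\end{proof}

\section{Example: four quartics in the plane}\label{sec:example}

The standard example of an ideal that is not Ratliff--Rush closed shows why the
sum defining $\cM$ starts at $p_0$. On $\PP^2$, with coordinates $x,y,z$ and
hyperplane class $H$, let $\cI$ be generated by $x^4,x^3y,xy^3,y^4$, and let
$\mathfrak m$ be the ideal sheaf of the point $x=y=0$. Then
$\cI^2=\mathfrak m^4\cI=\mathfrak m^8$. So $\BlX$ is the blowup of this point,
$E$ is four times the exceptional curve, and $\sesh(\cI)=\{aH\mid a\ge4\}$.

Take $D=4H$ and $\ell=1$. The divisor $\pi^*D-E$ is base point free, and $V_0$
is identified with the space of all quartic forms in $x$ and $y$. The element
$x^2y^2\in V_0$ is not a section of $\cI(D)$, so the equality in
\eqref{eq:reduction} fails for $p=0$, although it holds for every $p\ge1$.
Theorem~\ref{thm:linear} yields a constant $b$ with $(4p+b)H\in\reg(\cI^p)$ for
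$p\gg0$. Here $D$ lies on the boundary of $\sesh(\cI)$, which is allowed
because that theorem does not require ampleness.

\begin{thebibliography}{BCHSS25}

\bibitem[BCHS22]{BCHS22}
J.~Bruce, L.~Cranton Heller, and M.~Sayrafi,
\emph{Bounds on multigraded regularity}, arXiv:2208.11115.

\bibitem[BCHSS25]{BCHSS25}
J.~Bruce, L.~Cranton Heller, M.~Sayrafi, and A.~Seceleanu,
\emph{Seshadri regions and the asymptotic shape of multigraded regularity},
arXiv:2512.05289.

\bibitem[Cha13]{Cha13}
M.~Chardin,
\emph{Powers of ideals and the cohomology of stalks and fibers of morphisms},
Algebra Number Theory \textbf{7} (2013), 1--18.

\bibitem[CLS11]{CLS11}
D.~A. Cox, J.~B. Little, and H.~K. Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124,
American Mathematical Society, 2011.

\bibitem[CEL01]{CEL01}
S.~D. Cutkosky, L.~Ein, and R.~Lazarsfeld,
\emph{Positivity and complexity of ideal sheaves},
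Math. Ann. \textbf{321} (2001), 213--234.

\bibitem[CHT99]{CHT99}
S.~D. Cutkosky, J.~Herzog, and N.~V. Trung,
\emph{Asymptotic behaviour of the Castelnuovo--Mumford regularity},
Compositio Math. \textbf{118} (1999), 243--261.

\bibitem[EH10]{EH10}
D.~Eisenbud and J.~Harris,
\emph{Powers of ideals and fibers of morphisms},
Math. Res. Lett. \textbf{17} (2010), 267--273.

\bibitem[Har77]{Har77}
R.~Hartshorne,
\emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HJLS93]{HJLS93}
W.~Heinzer, B.~Johnston, D.~Lantz, and K.~Shah,
\emph{Coefficient ideals in and blowups of a commutative Noetherian domain},
J. Algebra \textbf{162} (1993), 355--391.

\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel,
\emph{Mori dream spaces and GIT},
Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Kle66]{Kle66}
S.~L. Kleiman,
\emph{Toward a numerical theory of ampleness},
Ann. of Math. (2) \textbf{84} (1966), 293--344.

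\bibitem[Kod00]{Kod00}
V.~Kodiyalam,
\emph{Asymptotic behaviour of Castelnuovo--Mumford regularity},
Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS04]{MS04}
D.~Maclagan and G.~G. Smith,
\emph{Multigraded Castelnuovo--Mumford regularity},
J. Reine Angew. Math. \textbf{571} (2004), 179--212.

\bibitem[Mum66]{Mum66}
D.~Mumford,
\emph{Lectures on curves on an algebraic surface},
Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem[Mus02]{Mus02}
M.~Musta\c{t}\u{a},
\emph{Vanishing theorems on toric varieties},
Tohoku Math. J. \textbf{54} (2002), 451--470.

\bibitem[Niu13]{Niu13}
W.~Niu,
\emph{Some results on asymptotic regularity of ideal sheaves},
J. Algebra \textbf{377} (2013); arXiv:1106.2585.

\bibitem[Ogu73]{Ogu73}
A.~Ogus,
\emph{Zariski's theorem on several linear systems},
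Proc. Amer. Math. Soc. \textbf{37} (1973), 59--62.

\bibitem[RR78]{RR78}
L.~J. Ratliff, Jr. and D.~E. Rush,
\emph{Two notes on reductions of ideals},
Indiana Univ. Math. J. \textbf{27} (1978), 929--934.

\end{thebibliography}

\end{document}
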